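# Crystalline Mean Curvature Flow in an Inhomogeneous Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study motion by crystalline mean curvature in $\mathbb R^N$ when the surface tension and the mobility depend on position. For a class of surface tensions which contains the crystalline ones depending smoothly on $x$, we prove existence, uniqueness, comparison and stability for the level set flow. This flow is the limit both of flows with smooth anisotropy and of the Almgren–Taylor–Wang scheme. We also show that no such theory exists for arbitrary position dependence. For a smooth field of parallelepipeds in $\mathbb R^3$ whose facets turn, disjoint sets collide in finite time and the level set problem has no continuous solution.

## 1. Introduction

Let a set $E(t)\subset\mathbb R^N$, $N\ge2$, move with outer normal velocity
$$V=-m(x,\nu)\,\big(\kappa_\phi-f(t,x)\big).\tag{1.1}$$
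Here $m$ is a mobility, $f$ is a forcing term, and $\kappa_\phi$ is the first variation of
$$P_\phi(E)\doteq\int_{\partial^*E}\phi(x,\nu)\,d\mathcal H^{N-1}.$$
If the sublevel sets of a function $u$ move by (1.1), then formally
$$\operatorname{div}z=\mathcal K[u]\doteq\frac{u_t}{m(x,\nabla u)}+f(t,x),\qquad z\in\partial_p\phi(x,\nabla u).\tag{1.2}$$
Throughout, $\nabla$ and $\operatorname{div}$ act on the space variables.

The surface tension is *crystalline* when the Wulff shape $\partial_p\phi(x,0)$ is a polytope. The flux $z$ is then a discontinuous function of the gradient, and the velocity of a facet is nonlocal. Dependence on $x$ occurs, for instance, for a crystal growing in a temperature gradient.

The problem is well understood when $\phi$ and $m$ do not depend on $x$, and also when $\phi$ is smooth. For flows which are both inhomogeneous and crystalline, Chambolle, De Gennaro and Morini [6, Introduction] point out that no formulation with a comparison principle is known. We give such a formulation, and we show that some restriction on $\phi$ is unavoidable.

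Fix a constant $\Lambda\ge1$ and a continuous modulus $\omega$. We use two assumptions.

**(A1)** *The functions $\phi,m$ are continuous, positively 1-homogeneous in $p$, and lie between $\Lambda^{-1}|p|$ and $\Lambda|p|$. Moreover $\phi(x,\cdot)$ is convex, and*
$$|m(x,p)-m(y,p)|\le\Lambda|x-y||p|,\qquad |f|\le\Lambda,\qquad |f(t,x)-f(s,y)|\le\Lambda|x-y|+\omega(|t-s|).$$

**(A2)** *The function $\phi$ is $C^1$ in $x$. The maps $\nabla_x\phi(x,\cdot)$ and $\nabla_x\phi(x,\cdot)-\nabla_x\phi(y,\cdot)$ are Lipschitz, with constants $\Lambda$ and $\Lambda|x-y|$. For some positively 1-homogeneous $\sigma$ with $0\le\sigma\le\Lambda|p|$, and for all $x,y$, the functions*
$$\sigma-\phi(x,\cdot),\qquad (1+\Lambda|x-y|)\,\phi(y,\cdot)-\phi(x,\cdot)\tag{1.3}$$
*are convex.*

**Example 1.1.** Let $\phi(x,p)=\max_a v_a(x)\cdot p$, where the $v_a(x)$ are the vertices of a polytope of fixed combinatorial type. Assume that the $v_a$ are bounded in $C^{1,1}$ and that the edge lengths are bounded below. Then (A2) holds, for large $\Lambda$, if and only if $\phi$ is differentiable in $x$.

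Indeed, differentiability gives $\partial_{x_i}(v_a-v_b)\cdot p=0$ on the wall between two adjacent normal cones. Hence every edge has a constant direction, and the cones do not depend on $x$. A continuous function which is linear on each cone is convex exactly when the jumps of its normal derivative across the walls are nonnegative. For $\phi(x,\cdot)$ these jumps are the edge lengths. This gives (1.3) with $\sigma=C\phi(0,\cdot)$, and the other conditions are checked cone by cone.

Assumption (A2) also holds for finite sums $\sum_k a_k(x)\phi_k(p)$ of arbitrary norms, with $a_k\ge c>0$ bounded in $C^{1,1}$. It holds as well for smooth, uniformly elliptic integrands with bounded derivatives.

The *dual data* of $(\phi,m,f)$ are $(\phi(x,-p),m(x,-p),-f)$. They govern the complement of $E(t)$ and satisfy the same assumptions. We say that a function *peaks* on a set if it attains its maximum there and the maximum points form a compact set.

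**Definition 1.1.** A **barrier** on an open set $O\subset\,]0,\infty[\,\times\mathbb R^N$ is a function $\psi$, locally semiconvex in $(t,x)$, for which there are $\gamma>0$ and a measurable field $z$ with
$$|\nabla\psi|\ge\gamma,\quad z\in\partial_p\phi(x,\nabla\psi)\ \text{ a.e.},\qquad \operatorname{div}z\ge\mathcal K[\psi]+\gamma\ \text{ in }\mathcal D'(O).\tag{1.4}$$
A closed set $E\subset[0,\infty[\,\times\mathbb R^N$, with time sections $E(t)$, is a **subflow** if:

- (i) for every $(t,x)\in E$ with $t>0$, one has $\operatorname{dist}(x,E(s))\to0$ as $s\uparrow t$;
- (ii) no barrier on any open set $O$ peaks on $E\cap O$.

A continuous function $u$ is a **solution** of (1.2) if, for every $c$, the set $\{u\le c\}$ is a subflow and $\{u\ge c\}$ is a subflow for the dual data. We also require that, for each $T$, $u$ is constant outside a compact subset of $[0,T]\times\mathbb R^N$.

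The data are called *regular* if $\phi$, $\nabla_x\phi$ and $\sigma$ are smooth in $p\neq0$, with $p$-derivatives continuous in $(x,p)$. Our main result is the following.

**Theorem 1.1.** *Assume (A1)–(A2). For every continuous $u_0$, constant outside a compact set, (1.2) has exactly one solution with $u(0,\cdot)=u_0$. Moreover:*

- *(i) Ordered initial data give ordered solutions.*
- *(ii) Let $(\phi_n,m_n,f_n)\to(\phi,m,f)$ locally uniformly, all satisfying (A1)–(A2) with the same $\Lambda,\omega$. Let $u_{0,n}\to u_0$ uniformly, all continuous and constant outside the same ball. Then the solutions converge locally uniformly.*
- *(iii) For regular data, $u$ is the usual viscosity solution.*

Next, let $m(x,\cdot)$ be convex, with polar $m^\circ(x,\cdot)$. Let $d_m(y,x)$ be the infimum of $\int m^\circ(\xi,\dot\xi)$ over Lipschitz curves $\xi$ from $y$ to $x$. Identifying a measurable set with its points of density one, put
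$$\operatorname{sd}_A(x)\doteq\inf_{y\in A}d_m(y,x)-\inf_{y\notin A}d_m(x,y).$$
Given a bounded set $A_0$ and $h>0$, a *discrete flow* [2, 6, 19] is a sequence of sets in which $A_j$ minimizes
$$A\mapsto P_\phi(A)+\int_A\Big(\frac{\operatorname{sd}_{A_{j-1}}(x)}h-f(jh,x)\Big)dx.\tag{1.5}$$
By standard arguments, minimizers exist and are bounded. If $A_{j-1}=\emptyset$ we set $A_j=\emptyset$.

**Theorem 1.2.** *In the setting of Theorem 1.1, let $m(x,\cdot)$ be convex, and let $A_0$ be bounded with $\{u_0<c\}\subset A_0\subset\{u_0\le c\}$. Then, for any choice of discrete flows,*
$$A_{\lfloor t/h\rfloor}\to\{u(t,\cdot)<c\}\quad\text{in }\mathbf L^1\quad\text{as }h\to0,$$
*at every time $t$ for which $\{u(t,\cdot)=c\}$ has measure zero.*

For all but countably many $c$, the last condition holds for a.e. $t$. Without (A2) the theory breaks down, even if the Wulff shape varies smoothly.

**Theorem 1.3.** *There are smooth vector fields $X_1,X_2,X_3$ on $\mathbb R^3$, everywhere linearly independent and constant outside a compact set, such that the following holds for*
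$$\phi(x,p)=\sum_{i=1}^3|X_i(x)\cdot p|,\qquad m=|p|,\qquad f=0.\tag{1.6}$$

- *(i) For some $u_0\in C_c^\infty(\mathbb R^3)$, equation (1.2) has no solution.*
- *(ii) There are disjoint compact sets $A_0^\pm$ and constants $T,C>0$ such that all discrete flows starting from $A_0^\pm$ satisfy*
$$\limsup_{h\to0}\ \operatorname{dist}\big(A^+_{\lfloor t/h\rfloor},A^-_{\lfloor t/h\rfloor}\big)\le C(T-t),\qquad 0<t<T.$$

Our starting point is the work of Amadori, Bressan and Shen [1] on a conservation law whose flux switches between two functions of $u$, according to the sign of $u_x$. For the graph of $u$, this is a crystalline motion with one facet direction and a height-dependent surface tension. Their key observation is that a plateau where $u$ is maximal acts as a sink. The flux must pass from one branch to the other across the plateau, and this integral balance replaces the pointwise equation.

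In Section 2 we apply such a balance to the set where the *difference* of two functions is maximal. It requires no translation invariance and no information on the shape of that set. Sections 3 and 4 produce functions to which the balance applies, as limits of flows with a smoothed flux. Theorems 1.1 and 1.2 are proved in Sections 5 and 6. In Section 7 we prove Theorem 1.3 by placing the plateaus of [1] along the orbits of a hyperbolic vector field.

The closest earlier results, and the tools we borrow, are as follows.

- For smooth anisotropies, the level set theory goes back to [10, 12]; see [14]. Position-dependent anisotropies are discussed in [5]. Convergence of (1.5) for smooth elliptic $\phi(x,p)$ is proved in [6].
- Crystalline motion was introduced in [3, 21]. Viscosity solutions were developed in [13] in the plane and in [15, 16] in all dimensions, for $\phi$ independent of $x$; see the survey [17]. The comparison theorem of [16] allows an $x$-dependent mobility, but its stability and existence theorems do not.
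- For arbitrary norms $\phi(p)$ and $m(p)$, well-posedness and convergence of the scheme are due to [7, 9]. Smooth approximation is treated in [8]. From these papers we take the distributional inequality for a distance adapted to $\phi$, the use of the monotonicity of $\partial_p\phi$ after integration by parts, and condition (i) of Definition 1.1.
- Testing sets against barriers goes back to De Giorgi and Ilmanen [18]. Inf-convolution and the matrix square root argument in Lemma 3.2 come from the work of Jensen and Ishii; see [11]. Half-relaxed limits are from [4].

## 2. Sinks at maximum points

The next lemma uses only (A1).

**Lemma 2.1.** *Let $\psi$ be a barrier on $O$. Let $W$ be locally semiconcave on $O$, with $|\nabla W|$ locally bounded away from zero. Assume that $\operatorname{div}z'\le\mathcal K[W]$ in $\mathcal D'(O)$, for some field with $z'\in\partial_p\phi(x,\nabla W)$ a.e. Then $\psi-W$ does not peak on $O$.*

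**Proof. 1.** Suppose that $\Phi=\psi-W$ peaks, with maximum $0$. Choose an open set $O_1\Subset O$ containing the maximum points. For small $\delta>0$, the Lipschitz function $\eta=(\Phi+\delta)^+$ on $O_1$ has compact support. We test both differential inequalities with $\eta$. Since $\partial_p\phi(x,\cdot)$ is monotone,
$$\iint\big(\mathcal K[\psi]-\mathcal K[W]+\gamma\big)\,\eta\ \le\ -\iint_{\{\eta>0\}}(z-z')\cdot(\nabla\psi-\nabla W)\ \le\ 0.\tag{2.1}$$

**2.** Let $\Phi$ be differentiable at a point $\zeta=(t,x)$ where $\eta>0$. By semiconvexity, for all small $e\in\mathbb R^{1+N}$,
$$0\ge\Phi(\zeta+e)\ge-\delta+D_{t,x}\Phi(\zeta)\cdot e-C|e|^2.$$
Taking $|e|=\sqrt\delta$, we get $|\psi_t-W_t|+|\nabla\psi-\nabla W|\le C\sqrt\delta$ a.e. on $\{\eta>0\}$. On $O_1$ all first derivatives are bounded, and both spatial gradients stay away from zero. Hence $|\mathcal K[\psi]-\mathcal K[W]|\le\gamma/2$ a.e. on $\{\eta>0\}$ for small $\delta$. This contradicts (2.1). ∎

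Semiconvexity in time is essential in Step 2. It makes the two velocities agree at every point near the contact set, so the mobility may vary along a facet.

## 3. Distance functions for regular data

In this section the data are regular and satisfy (A1)–(A2). Constants $C,M$ depend only on $N,\Lambda$. Equation (1.2) reads
$$u_t=H(t,x,\nabla u,\nabla^2u),\qquad H(t,x,p,X)\doteq m(x,p)\big(\operatorname{tr}(\phi_{pp}(x,p)X)+b(x,p)-f(t,x)\big),\tag{3.1}$$
where $b=\sum_i\phi_{x_ip_i}$. By (A2),
$$\begin{gathered}0\le\phi_{pp}(x,p)\le\sigma_{pp}(p),\qquad \phi_{pp}(x,p)\le(1+\Lambda|x-y|)\phi_{pp}(y,p),\\ |b|\le C,\qquad|b(x,p)-b(y,p)|\le C|x-y|.\end{gathered}\tag{3.2}$$
The operator $H$ is geometric and degenerate elliptic. Its semicontinuous envelopes $H_*,H^*$ vanish at $(p,X)=(0,0)$. We recall two facts about such equations [14, Sections 2.4 and 4.2].

- **(V1)** If $u$ is a lower semicontinuous viscosity supersolution, so is the characteristic function of $\{u>c\}$.
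- **(V2)** (Perron's method.) Consider a nonempty family of continuous subsolutions and one of continuous supersolutions, each of the former lying below each of the latter. Between them there is a function $u$ such that $u^*$ is a subsolution and $u_*$ is a supersolution.

A closed set $E\subset[0,\infty[\,\times\mathbb R^N$ is a *viscosity subflow* if $\psi_t\ge H_*(t,x,\nabla\psi,\nabla^2\psi)$ whenever $\psi$ is smooth and $\psi|_E$ has a local maximum at $(t,x)$, $t>0$. By (V1), the sets $\{u\le c\}$ of a supersolution have this property.

### 3.1. An adapted gauge

Set $\tilde\sigma(p)=\sigma(p)+|p|$ and
$$g(\xi)\doteq\max\{\xi\cdot p\,;\ \tilde\sigma(p)\le1\},\qquad\text{so that}\qquad\frac{|\xi|}{\Lambda+1}\le g(\xi)\le|\xi|.\tag{3.3}$$
Since $\tilde\sigma_{pp}(p)$ is positive definite on $p^\perp$, the convex function $g$ is smooth away from $0$. Let $\xi\ne0$, $r=g(\xi)$, $p=\nabla g(\xi)$ and $Q=\nabla^2g(\xi)$. We claim that, for every $y$,
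$$\frac1{\Lambda+1}\le|p|\le1,\qquad0\le\operatorname{tr}\big(\phi_{pp}(y,p)Q\big)\le\frac{N-1}r,\qquad0\le Q\le\frac Cr I.\tag{3.4}$$
Indeed, by duality $\tilde\sigma(p)=1$ and $\xi=r\nabla\tilde\sigma(p)$. Taking the divergence of the second identity gives $\operatorname{tr}(\tilde\sigma_{pp}Q)=(N-1)/r$. This proves the first two bounds. Since $\tilde\sigma_{pp}\ge I$ on $p^\perp$, it also bounds the quadratic form $Q$ on $p^\perp$. The last bound follows because $Q\xi=0$ and $p\cdot\xi=r\ge|p||\xi|/(\Lambda+1)$.

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $]-\infty,1/2]$ and to $1$ on $[1,\infty[$. For $x_0\in\mathbb R^N$ and $\rho>0$ set
$$\beta^\pm(x)\doteq\pm\chi\Big(\frac{\Lambda+1}\rho\,g\big(\pm(x-x_0)\big)\Big).$$
These functions vanish on $B_{\rho/(2\Lambda+2)}(x_0)$ and equal $\pm1$ outside $B_\rho(x_0)$. Where their gradient vanishes, so does their Hessian. By (3.4) and the identity $\phi_{pp}\,p=0$, both envelopes of $H$ satisfy
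$$|H(t,x,\nabla\beta^\pm,\nabla^2\beta^\pm)|\le C_\rho,\tag{3.5}$$
where $C_\rho$ depends only on $\rho,N,\Lambda$.

**Lemma 3.1.** *Let $E$ be a viscosity subflow and $(t_0,x_0)\in E$. If $0\le t_1<t_0\le t_1+1/(2C_\rho)$, then $E(t_1)$ meets $B_\rho(x_0)$.*

**Proof.** Suppose not. For $t_1\le t<t_0+1$ and small $\varepsilon>0$, consider
$$\psi=\beta^-(x)-C_\rho(t-t_1)-\frac{\varepsilon}{t_0+1-t}.$$
Then $\psi(t_0,x_0)>-1$, while $\psi<-1$ at the points of $E$ with $t=t_1$ or $|x-x_0|\ge\rho$. Hence $\psi|_E$ has a maximum at some time $t>t_1$. There $\psi_t<-C_\rho\le H_*$, a contradiction. ∎

### 3.2. The differential inequality

For a nonempty closed set $E$ and $\alpha\in\,]0,1]$, define
$$D(t,x)\doteq\min_{(s,y)\in E}\Big\{g(x-y)+\frac{(t-s)^2}{2\alpha}\Big\}.\tag{3.6}$$
Let $\Omega_\alpha$ be the set of points $(t,x)$, $t>0$, at which every minimizer satisfies
$$s>0,\qquad\omega(|t-s|)<g(x-y)<1.\tag{3.7}$$
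Minimizers are locally bounded, and limits of minimizers are minimizers. Hence $\Omega_\alpha$ is open.

By (3.4), $D$ is locally semiconcave in $(t,x)$ on $\Omega_\alpha$. The constant depends only on $N,\Lambda,\alpha$ and a local lower bound for $g(x-y)$. At points of differentiability, $\nabla D=\nabla g(x-y)$.

**Lemma 3.2.** *If $E$ is a viscosity subflow, then*
$$\operatorname{div}\phi_p(x,\nabla D)\le\frac{D_t+MD}{m(x,\nabla D)}+f\qquad\text{in }\mathcal D'(\Omega_\alpha).\tag{3.8}$$

**Proof. 1.** By Alexandrov's theorem, $D$ has a second order Taylor expansion at a.e. $(t,x)\in\Omega_\alpha$. Fix such a point and a minimizer $(s,y)$. Put $X=\nabla^2D(t,x)$, and let $r,p,Q$ be as in (3.4) with $\xi=x-y$.

For any matrix $P$, consider the function
$$(s',y')\mapsto D\big(s'+t-s,\ x+P(y'-y)\big)-g\big(x-y+(P-I)(y'-y)\big).$$
By (3.6), it is at most $(t-s)^2/2\alpha$ on $E$, with equality at $(s,y)$. At this point its time derivative is $D_t(t,x)$, its gradient is $p$, and its spatial Hessian is
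$$Y=P^TXP-(P-I)^TQ(P-I).$$
We use as a test function its Taylor polynomial minus $\varepsilon(|s'-s|^2+|y'-y|^2)$. Letting $\varepsilon\to0$ gives
$$D_t(t,x)\ge H(s,y,p,Y).\tag{3.9}$$

**2.** Let $A_1=m(x,p)\phi_{pp}(x,p)$ and $A_2=m(y,p)\phi_{pp}(y,p)$. Since $r<1$, (A1) and (3.2) give
$$(1+Cr)^{-1}A_2\le A_1\le(1+Cr)A_2.$$
Put $S=A_2^{1/2}$. On the range of $S$, define $R=(S^{-1}A_1S^{-1})^{1/2}$ and $P=SRS^{-1}$. On its kernel, let $R=P=I$. Then $PS=SR$, $SR^2S=A_1$ and $\|R-I\|\le Cr$. Using (3.4), we obtain
$$\begin{aligned}\operatorname{tr}(A_2Y)&=\operatorname{tr}(A_1X)-\operatorname{tr}\big(S(R-I)^2S\,Q\big)\\&\ge\operatorname{tr}(A_1X)-Cr^2\operatorname{tr}(A_2Q)\ \ge\ \operatorname{tr}(A_1X)-Cr.\end{aligned}$$
No bound on $|\phi_{pp}|$ has been used here.

By (3.2) and (3.7), the lower order terms of $H$ at $(s,y)$ and at $(t,x)$ differ by at most $Cr$. Since $r\le D$, (3.9) yields, a.e. in $\Omega_\alpha$,
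$$k\doteq\operatorname{tr}\big(\phi_{pp}(x,\nabla D)X\big)+b(x,\nabla D)\le\frac{D_t+MD}{m(x,\nabla D)}+f.$$

**3.** It remains to show that $\operatorname{div}\phi_p(x,\nabla D)\le k$ in distributions. Let $\phi^\delta$ be a mollification of $\phi$ in $p$, and let $k^\delta$ be defined as $k$, with $\phi^\delta$ in place of $\phi$. Let $D^\varepsilon$ be a mollification of $D$.

For fixed $\delta$, the functions $\operatorname{div}\phi^\delta_p(x,\nabla D^\varepsilon)$ are locally bounded above uniformly in $\varepsilon$, by convexity of $\phi^\delta$ and semiconcavity of $D$. They converge a.e. to $k^\delta$ as $\varepsilon\to0$. Fatou's lemma gives $\operatorname{div}\phi_p^\delta(x,\nabla D)\le k^\delta$. Since $(\Lambda+1)^{-1}\le|\nabla D|\le1$ a.e. and $X\in\mathbf L^1_{loc}$, we can let $\delta\to0$. ∎

## 4. Limits of regular flows

We return to general data satisfying (A1)–(A2). Average $\phi(x,Rp)$ and $\sigma(Rp)$ over $R\in SO(N)$, against smooth probability densities concentrating at the identity. This gives regular data which converge to the given ones and satisfy (A1)–(A2) with the same $\Lambda,\omega$.

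Call a closed set $E$ *approximable* if it is the Kuratowski limit of viscosity subflows $E_n$ for some regular data $(\phi_n,m_n,f_n)$. We require these data to satisfy (A1)–(A2) with the same $\Lambda,\omega$, and to converge locally uniformly to $(\phi,m,f)$.

Along a subsequence the gauges $g_n$ converge locally uniformly to a gauge $g$, which satisfies the bounds in (3.3). For $E\neq\emptyset$, we define $D$ and $\Omega_\alpha$ by (3.6)–(3.7) with this $g$.

**Proposition 4.1.** *Let $E\ne\emptyset$ be approximable and let $O\Subset\Omega_\alpha$ be open. Then $D$ is locally semiconcave on $O$, and $(\Lambda+1)^{-1}\le|\nabla D|\le1$ a.e. Moreover, there is a field with $z\in\partial_p\phi(x,\nabla D)$ a.e. such that*
$$\operatorname{div}z\le\frac{D_t+MD}{m(x,\nabla D)}+f\qquad\text{in }\mathcal D'(O).\tag{4.1}$$

**Proof.** By Kuratowski convergence, $D_n\to D$ locally uniformly. Minimizers for $D_n$ at convergent points are bounded, and accumulate only at minimizers for $D$. Hence, for large $n$, the conditions (3.7) hold for $D_n$ near $\overline O$, with $g_n(x-y)$ uniformly positive.

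The $D_n$ are therefore locally semiconcave there, uniformly in $n$. Their first derivatives in $(t,x)$ converge boundedly a.e. to those of $D$.

The fields $z_n=(\phi_n)_p(x,\nabla D_n)$ are bounded by $\Lambda$. Let $z$ be a weak\* limit. The relations
$$z_n\cdot q\le\phi_n(x,q)\ \text{ for all }q,\qquad z_n\cdot\nabla D_n=\phi_n(x,\nabla D_n)$$
pass to the limit, giving $z\in\partial_p\phi(x,\nabla D)$. Finally, (4.1) follows from (3.8) by dominated convergence. ∎

**Proposition 4.2.** *Every approximable set is a subflow.*

**Proof. 1.** Condition (i) follows from Lemma 3.1, whose constants do not depend on $n$. Suppose that a barrier $\psi$ on $O$ peaks on $E\cap O$, with maximum $0$ attained on $K$. Choose an open set $O_1$ with $K\subset O_1\Subset O$. For $\varepsilon>0$, put
$$W\doteq\varepsilon^{-1}\big(e^{Mt}D\big)^2.$$
At a point $(t_0,x_0)\in K$, the function $\psi$ has a subgradient whose spatial part has length at least $\gamma$: take a limit of gradients. Hence, for some unit vector $e$ and all small $\lambda>0$,
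$$\psi(t_0,x_0+\lambda e)\ge\gamma\lambda/2,\qquad D(t_0,x_0+\lambda e)\le\lambda.$$
There is thus $\mu_\varepsilon>0$, independent of $\alpha$, such that the compact set
$$Z\doteq\{(t,x)\in\overline O_1\,;\ \psi-W\ge\mu_\varepsilon\}$$
is nonempty.

**2.** On $Z$ one has $\psi>0$ and $D^2\le\varepsilon\max_{\overline O_1}\psi$. As $\varepsilon\to0$, the points of $Z$ and their minimizers therefore approach $K$, uniformly in $\alpha\le1$. Fix $\varepsilon$ so small that they all lie in $O_1$ and that $D<1$ on $Z$.

If $(s,y)$ is a minimizer for $(t,x)\in Z$, then $\psi(s,y)\le0$ and $\psi(t,x)\ge\mu_\varepsilon$. So $|t-s|+|x-y|$ has a positive lower bound independent of $\alpha$. Since $|t-s|\le\sqrt{2\alpha}$, it follows that $Z\subset\Omega_\alpha$ for small $\alpha$.

**3.** Choose an open set $O_2$ with $Z\subset O_2\Subset O_1\cap\Omega_\alpha$. By homogeneity, (4.1) says that $\operatorname{div}z\le\mathcal K[W]$ on $O_2$, with $z\in\partial_p\phi(x,\nabla W)$. But $\psi-W$ peaks on $O_2$, contradicting Lemma 2.1. ∎

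**Proposition 4.3.** *Let $E$ be approximable, and let $G$ be a subflow for the dual data. Assume that one of them is bounded on bounded time intervals. If $E(0)\cap G(0)=\emptyset$, then $E\cap G=\emptyset$.*

**Proof. 1.** The function
$$\Delta(t)\doteq\inf\{g(x-y)\,;\ x\in G(t),\ y\in E(t)\}\in[0,\infty]$$
is lower semicontinuous. The infimum is attained when it is finite, and $\Delta(0)>0$.

Suppose that $\Delta$ vanishes at a first time $T$. By condition (i) for both sets, $\Delta(t)\to0$ as $t\uparrow T$. Choose $0<t_1<T_1<T$ with $2e^{MT}\Delta(t_1)<\min\{\Delta(0),1\}$, and set
$$w(t)\doteq e^{Mt}\Big(1+\frac{T_1-t_1}{T_1-t}\Big),\qquad\mu\doteq w(t_1)\Delta(t_1)<\min\{\Delta(0),1\}.$$
On $[0,T_1[$ one has $w\ge1$ and $w'>Mw$. The set
$$Z_\alpha\doteq\{(t,x)\in G\,;\ t<T_1,\ w(t)D(t,x)\le\mu\}$$
contains a point with $t=t_1$.

**2.** A minimizer $(s,y)$ for $(t,x)\in Z_\alpha$ satisfies $g(x-y)\le\mu$ and $|t-s|\le\sqrt{2\alpha}$. These quadruples $(t,x,s,y)$ are bounded. Each of their limit points as $\alpha\to0$ has $s=t\in[0,T_1]$ and
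$$0<\min_{[0,T_1]}\Delta\le\Delta(t)\le g(x-y)\le\mu<\Delta(0).$$
In particular $t>0$. Hence, for small $\alpha$, one has $Z_\alpha\subset\Omega_\alpha$, and $D$ is bounded away from zero on $Z_\alpha$. Since $w\to\infty$ at $T_1$, the set $Z_\alpha$ is compact.

**3.** Choose an open set $O$ with $Z_\alpha\subset O\Subset\Omega_\alpha\cap\{t<T_1\}$, and put $\psi=-wD$. Denote by $\widehat{\mathcal K}$ the operator in (1.2) for the dual data. By (4.1),
$$\operatorname{div}(-z)\ge\widehat{\mathcal K}[\psi]+\Big(\frac{w'}w-M\Big)\frac D{m(x,\nabla D)}.$$
The last term is uniformly positive on $O$. Thus $\psi$ is a barrier for the dual data, with field $-z$. It peaks on $G\cap O$, a contradiction. ∎

## 5. Existence, uniqueness and stability

**Proof of Theorem 1.1. 1.** Consider data and initial values converging as in (ii), and assume first that the approximating data are regular. Let $u_{0,n}=a_n$ outside $B_R(0)$, and let $L$ bound all the oscillations of the $u_{0,n}$.

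Given $\varepsilon>0$, equicontinuity provides $\rho>0$ such that each $u_{0,n}$ oscillates by at most $\varepsilon$ on balls of radius $\rho$. For $x_0\in\mathbb R^N$, $|e|=1$ and $C$ large, consider
$$u_{0,n}(x_0)+L\beta^\pm(x)\pm(\varepsilon+LC_\rho t),\qquad a_n\pm L\big(1-\chi(e\cdot x-R-Ct)\big).\tag{5.1}$$
With the upper signs these are supersolutions, by (3.5) and $\phi_{pp}\,p=0$, and they lie above $u_{0,n}$ at all times. With the lower signs they are subsolutions lying below $u_{0,n}$. Let $u_n$ be given by (V2).

Call $\overline u\ge\underline u$ the upper and lower half-relaxed limits of $u_n$. By (5.1), both equal $u_0$ at $t=0$, and both equal $a=\lim a_n$ for $|x|>R+1+Ct$.

**2.** Suppose that $\underline u<c<c'<\overline u$ at some point. Along suitable, possibly different, subsequences, the sets $\{(u_n)_*\le c\}$ and $\{u_n^*\ge c'\}$ have Kuratowski limits $E$ and $G$ which both contain this point. Moreover,
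$$E\subset\{\underline u\le c\},\qquad G\subset\{\overline u\ge c'\}.$$
These sets are disjoint at $t=0$. Since $c<a$ or $c'>a$, one of them is bounded on bounded time intervals.

Now $E$ is approximable, and $G$ is a subflow for the dual data by Proposition 4.2. This contradicts Proposition 4.3. Therefore $u_n$ converges to a continuous function $u$, uniformly on each strip $[0,T]\times\mathbb R^N$.

**3.** Choose $T_n\to\infty$ so slowly that $\delta_n\doteq\sup_{t\le T_n}|(u_n)_*-u|\to0$. Then $\{u\le c\}$ is the Kuratowski limit of $\{(u_n)_*\le c+\delta_n\}$, so it is approximable. In the same way, $\{u\ge c\}$ is approximable for the dual data. By Proposition 4.2, $u$ is a solution. Since regular approximations always exist, this proves existence.

**4.** Let $v$ be any solution with $v(0,\cdot)\le u_0$. For $c<c'$, Proposition 4.3 applies to $\{u\le c\}$ and $\{v\ge c'\}$; as in Step 2, one of them is bounded on bounded time intervals. Hence $v\le u$. By duality, $v(0,\cdot)\ge u_0$ implies $v\ge u$. This proves uniqueness and (i).

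**5.** For regular data we may take a constant sequence in Step 1. Then $u$ is the function given by (V2), which proves (iii).

To prove (ii) in general, replace the $n$-th data by a regularization. By Steps 1–4, it can be chosen so that $\phi_n$ changes by at most $|p|/n$, and the solution changes by at most $1/n$ on $[0,n]\times\mathbb R^N$. Then apply Steps 1–4 to this new sequence. ∎

## 6. Minimizing movements

We assume (A1) and convexity of $m(x,\cdot)$. Assumption (A2) will be used only in the final proof of this section.

Choose a discrete flow for each $h>0$, and let $E_h\doteq\bigcup_j\{jh\}\times\overline{A_j}$. Let $\mathcal E$ be the closed set of all limits of points of $E_h$, along sequences $h\to0$. Define $\mathcal G$ in the same way from the complements of the $A_j$.

The complements minimize the dual version of (1.5) under compactly supported perturbations, so the results below apply to them as well. The only exception is a step starting from all of $\mathbb R^N$. This case does not arise, since each argument exhibits a point outside the previous set.

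We begin with a discrete form of the balance (2.1).

**Lemma 6.1.** *Let $A$ minimize $P_\phi(A)+\int_AF$ under compactly supported perturbations, with $F$ locally bounded. Let $\psi$ be locally Lipschitz on an open set $U$. Assume that $z\in\partial_p\phi(x,\nabla\psi)$ a.e. and $\operatorname{div}z\ge k\in\mathbf L^\infty_{loc}(U)$. If $\{x\in A\cap U;\ \psi>c\}\Subset U$, then*
$$\int_{A\cap U}(\psi-c)^+\,(k+F)\,dx\le0.\tag{6.1}$$

**Proof.** The function $v=\mathbf 1_A(\psi-c)^+$ belongs to $BV(U)$ and has compact support. Test $\operatorname{div}z\ge k$ with a mollification of $v$, and move the mollifier onto $z$. The mollified fields $z_\varepsilon$ converge boundedly a.e. to $z$. They satisfy $z_\varepsilon\cdot\nu\le\phi(x,\nu)+o(1)$ locally uniformly, for $|\nu|=1$. In the limit,
$$\int_U kv\le\int_{\partial^*A\cap U}(\psi-c)^+\phi(x,\nu_A)\,d\mathcal H^{N-1}-\int_{A\cap U\cap\{\psi>c\}}\phi(x,\nabla\psi)\,dx.$$
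Put $A^\lambda=A\setminus(U\cap\{\psi>\lambda\})$. We use the coarea formula and the formula for the reduced boundary of a difference of sets [20, Theorem 16.3]. They show that the right hand side equals
$$\int_c^\infty\big(P_\phi(A)-P_\phi(A^\lambda)\big)\,d\lambda,$$
with perimeters computed in a large ball. By minimality, this is at most $-\int_c^\infty\int_{A\setminus A^\lambda}F\,dx\,d\lambda=-\int_U Fv$. ∎

**Lemma 6.2.** *Let $\beta$ be locally Lipschitz on an open set $U$, with $|\nabla\beta|\le L$ and $\{\beta\le\rho\}$ compact. Assume that $\operatorname{div}z\ge-L$ for some $z\in\partial_p\phi(x,-\nabla\beta)$. Then there is $\tau=\tau(\rho,L,\Lambda)>0$ with the following property. If $A_j$ misses $\{\beta<\rho\}$, then $A_l$ misses $\{\beta<3\rho/4\}$ whenever $0\le(l-j)h\le\tau$.*

**Proof.** Put $K=\Lambda L(L+\Lambda+1)$, and suppose that $A_{l-1}$ misses $\{\beta<R\}$, with $R\le\rho$. On $\{\beta<R-Kh\}$ we then have $\operatorname{sd}_{A_{l-1}}/h\ge L+\Lambda+1$.

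Apply Lemma 6.1 with $\psi=-\beta$, $c=Kh-R$, $k=-L$, and $F$ the integrand in (1.5). Since $k+F\ge1$ on $\{\psi>c\}$, the set $A_l$ misses $\{\beta<R-Kh\}$. The claim follows by induction, with $\tau=\rho/(4K)$. ∎

**Proposition 6.1.** *The set $\mathcal E$ satisfies condition (ii) of Definition 1.1. So does $\mathcal G$, for the dual data.*

**Proof. 1.** Suppose that a barrier $\psi$ peaks on $\mathcal E\cap O$, with maximum $0$ attained on $K\subset O_1\Subset O$. For a.e. time, (1.4) holds on the corresponding section of $O$, and $\psi$ is differentiable in $(t,x)$ at a.e. point of that section. Choose $\theta_h\in\,]0,h[$ so that all the times $jh+\theta_h$ are of this kind. Set $\psi^h(t,x)=\psi(t+\theta_h,x)$.

Along a sequence $h\to0$, the maximum $c_h$ of $\psi^h$ on $E_h\cap\overline O_1$ tends to $0$. Let it be attained at time $jh$, and let $U$ be the section of $O_1$ at that time. The points of $E_h\cap\overline O_1$ where $\psi^h\ge c_h-h^2$ approach $K$. Hence, for small $h$, the set
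$$S\doteq\{x\in A_j\cap U\,;\ \psi^h(jh,x)>c_h-h^2\}$$
has positive measure, and $\{jh\}\times S$ lies in a fixed compact subset of $O_1$.

**2.** Let $x\in S$ be a point of differentiability, and put $p=\nabla\psi^h(jh,x)$, $a=\psi^h_t(jh,x)$. Fix a large constant $L$, and let $y\in A_{j-1}$ with $|y-x|\le Lh$. Semiconvexity gives
$$c_h\ge\psi^h(jh-h,y)\ge c_h-ha+p\cdot(y-x)-C_1h^2,$$
with $C_1$ independent of $h,x,y$. Therefore every such $y$ satisfies
$$p\cdot(x-y)\ge h\lambda,\qquad\lambda\doteq-a-C_1h.\tag{6.2}$$
On distances of order $h$, freezing $m$ at $x$ changes $d_m$ by $O(h^2)$. We claim that, uniformly for such $x$,
$$\frac{\operatorname{sd}_{A_{j-1}}(x)}h\ge-\frac a{m(x,p)}-O(h).\tag{6.3}$$

If $\lambda>0$, then $x\notin A_{j-1}$. The claim follows from (6.2) and the inequality $p\cdot\xi\le m(x,p)\,m^\circ(x,\xi)$. Points with $|y-x|>Lh$ do not matter if $L$ is large, because $|a|/m(x,p)$ is bounded.

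If $\lambda\le0$, use the convexity of $m$ to choose $\xi$ with $m^\circ(x,\xi)=1$ and $p\cdot\xi=m(x,p)$. The point $y=x+h(h-\lambda)\xi/m(x,p)$ violates (6.2), so $y\notin A_{j-1}$. Then $\operatorname{sd}_{A_{j-1}}(x)\ge-d_m(x,y)$, which again gives (6.3).

**3.** Apply Lemma 6.1 to $A_j$ and $\psi^h(jh,\cdot)$, with $c=c_h-h^2$ and $k=\mathcal K[\psi]+\gamma$ evaluated at time $jh+\theta_h$. By (6.3), $k+F\ge\gamma-O(h)-\omega(h)>0$ a.e. on $S$. This contradicts (6.1). ∎

**Proof of Theorem 1.2. 1.** Take regular approximations of the data, with gauges $g_n\to g$, and fix $x_0$. By (3.2) and (3.4), the fields $(\phi_n)_p(x,\nabla g_n(x_0-x))$ have divergence at least $-C(1+|x-x_0|^{-1})$. By convexity, $\nabla g_n\to\nabla g$ a.e. As in Proposition 4.1, a weak\* limit $z$ belongs to $\partial_p\phi(x,\nabla g(x_0-x))$ and satisfies the same bound away from $x_0$.

Multiply $z$ by a Lipschitz cutoff with values in $[0,1]$, which vanishes near $x_0$ and equals $1$ where $g(x_0-x)\ge\rho/2$. The set $\partial_p\phi(x,0)$ is convex and contains both $0$ and $z(x)$. Hence Lemma 6.2 applies to
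$$\beta(x)=\max\{g(x_0-x),\rho/2\},$$
with $\tau$ independent of $x_0$ and $h$.

Taking $\rho$ small, we see that $\mathcal E$ satisfies condition (i) and that $\mathcal E(0)\subset\overline{A_0}\subset\{u_0\le c\}$. Taking $\rho=1$ and iterating, we see that $\mathcal E$ is bounded on bounded time intervals. Likewise, $\mathcal G$ satisfies (i) and $\mathcal G(0)\subset\{u_0\ge c\}$.

**2.** By Step 1 and Proposition 6.1, $\mathcal E$ is a subflow and $\mathcal G$ is a subflow for the dual data. We now use the approximability of the level sets of $u$, proved in Section 5.

For $c'<c$, the set $\{u\le c'\}$ is bounded on bounded time intervals, because $A_0$ is bounded. By Proposition 4.3 it misses $\mathcal G$. By the dual statement, $\{u\ge c'\}$ misses $\mathcal E$ for $c'>c$. Hence
$$\mathcal E\subset\{u\le c\},\qquad\mathcal G\subset\{u\ge c\}.$$
The characteristic function of $A_{\lfloor t/h\rfloor}$ thus tends to $1$ where $u(t,\cdot)<c$, and to $0$ where $u(t,\cdot)>c$. Dominated convergence completes the proof. ∎

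## 7. A crystal with turning facets

**Proof of Theorem 1.3. 1.** *The vector fields.* Let $(R,\theta,Z)$ be cylindrical coordinates. For $n\in\{0,1\}$, define coordinates $(y_1,y_2,\theta)$ on a solid torus $\Sigma=\{|y|<1\}$ by
$$\big(R^2/2-2\big)+iZ=e^{in\theta}(y_1+iy_2).$$
Lebesgue measure is $dy_1dy_2d\theta$. Hence the fields
$$X_1=\partial_{y_1},\qquad X_2=\partial_{y_2},\qquad X_3=\partial_\theta+y_1\partial_{y_1}-y_2\partial_{y_2}\tag{7.1}$$
are divergence free.

Along the circle $y=0$, their Cartesian components form a loop in $GL_3(\mathbb R)$. The loops for $n=0$ and $n=1$ differ by one full rotation, which generates the fundamental group $\mathbb Z_2$. Choose $n$ so that the loop is contractible.

Since $\Sigma$ retracts onto this circle, the frame is smoothly homotopic on $\Sigma$ to a constant frame. Substitute a cutoff function of $|y|$ for the homotopy parameter. This gives a smooth frame on $\mathbb R^3$ which equals (7.1) for $|y|\le3/4$ and is constant outside $\Sigma$. The data (1.6) satisfy (A1) and coincide with their dual.

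**2.** *A moving plateau.* Put $s=y_1+y_2$ and $d=y_1-y_2$. Let $q=\sqrt{s^2-d^2}$ where $s>|d|$, and $q=0$ elsewhere. Then $X_3s=d$ and $X_3d=s$, so $s^2-d^2$ is constant along the orbits of $X_3$.

Let $C_0=\max_{|y|\le1/2}|X_1+X_2|$. For $0<\rho\le1/20$, set $T=C_0\rho$ and $\ell(t)=\rho-t/C_0$. Define
$$\psi\doteq s^2-d^2+\max\{s-2\rho-t,\ q-\ell(t)\}\tag{7.2}$$
on the open set
$$O\doteq\big\{0<t<T,\ \ |d|<1/4,\ \ s<1/2,\ \ \max\{s-2\rho-t,\ q-\ell\}>-\ell\big\}.$$
In $O$ one has $s>0$ and $|y|<1/2$. At points of $O$ where $q=0$, the first entry of the maximum is strictly larger. Hence $\psi$ is locally a maximum of smooth functions, and is locally semiconvex.

The second entry is the larger one on
$$\Pi\doteq O\cap\{s<q+a(t)\},\qquad a\doteq2\rho+t-\ell>0.$$
This set contains $O\cap\{d=0\}$. We have $X_3\psi=0$ on $\Pi$, and $X_3\psi=d$ outside $\overline\Pi$. Thus $\psi$ has a flat minimum along each orbit of $X_3$ that meets $\Pi$.

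As in [1], we interpolate the flux affinely across this plateau. The appropriate variable is $\vartheta=\arctan(d/q)$, for which $X_3\vartheta=q/s=\cos\vartheta$. The plateau is the region where
$$|\vartheta|<\vartheta_*\doteq\arccos\frac q{q+a}<\frac\pi2.$$
Set $\zeta=\vartheta/\vartheta_*$ on $\Pi$, $\zeta=\operatorname{sign}d$ on $O\setminus\Pi$, and
$$z\doteq X_1+X_2+\zeta X_3.$$
This field is locally Lipschitz in $O$. The derivatives $X_1\psi$ and $X_2\psi$ equal $(2q+1)(s\mp d)/q$ on $\Pi$, and $1+2s\mp2d$ outside $\overline\Pi$. They are positive, so $z\in\partial_p\phi(x,\nabla\psi)$ a.e.

On $\Pi$ one has $\psi_t=1/C_0$ and $C_0|\nabla\psi|\ge(X_1+X_2)\psi\ge2s/q$. Since $X_3\vartheta_*=0$,
$$\operatorname{div}z=X_3\zeta\ge\frac2\pi\,\frac qs>\frac q{2s}\ge\frac{\psi_t}{|\nabla\psi|}.\tag{7.3}$$
Outside $\overline\Pi$ one has $\operatorname{div}z=0$ and $\psi_t=-1$. Therefore $\psi$ is a barrier on every open set $O'\Subset O$. The same holds for $\psi-\varepsilon/(T-t)$, with $\varepsilon>0$.

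**3.** *Comparison with $\psi$.* Let $\Gamma\doteq\{|d|\le1/4,\ 1/20\le s\le1/2\}$. Let $E$ be a closed set which satisfies condition (ii) of Definition 1.1, and assume that
$$E(0)\cap\{|y|<1/2\}\subset\{s\le\rho/2\},\qquad E(t)\cap\Gamma=\emptyset\quad\text{for }t\le T.\tag{7.4}$$
We claim that $\psi\le0$ on $E\cap O$.

First we check that no point of $E\cap\partial O$ with $t<T$ has $\psi\ge0$.

- At $t=0$ one has $\psi\le s^2+s-\rho$. So $\psi\ge0$ forces $s\ge2\rho/3$, which (7.4) excludes.
- Where $|d|=1/4$ or $s=1/2$, the inequalities $0\le\psi\le s^2-d^2+s$ place the point in $\Gamma$.
- On the rest of the boundary, the maximum in (7.2) equals $-\ell$ and $0\le s\le|d|$. So $\psi\le-\ell<0$.

If the claim failed, $\psi-\varepsilon/(T-t)$ would therefore peak on $E\cap O$ for small $\varepsilon$. Its restriction to a neighborhood of the maximum points would contradict (ii). This proves the claim. In particular,
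$$E(t)\cap\{d=0,\ \ell(t)<s<1/2\}=\emptyset\qquad\text{for }0<t<T.\tag{7.5}$$
The same argument applies with $y$ replaced by $-y$. This change preserves $X_3$ and reverses $X_1,X_2$.

**4.** *Proof of (i).* Take $u_0\in C_c^\infty$ with $u_0=s$ for $|y|\le1/2$, and suppose that $u$ is a solution. By continuity, $u>1/40$ on $\Gamma$ during some initial time interval. So for small $\rho$, the set $E=\{u\le\rho/2\}$ satisfies (7.4).

Since $\ell(T)=0$, (7.5) and continuity give $u(T,\cdot)\ge\rho/2$ on the circle $y=0$. The reflected argument, applied to $\{u\ge-\rho/2\}$, gives $u(T,\cdot)\le-\rho/2$ on the same circle. This is a contradiction.

**5.** *Proof of (ii).* Let $A_0^\pm=\{|y|\le1/2,\ \pm s\ge\rho/2\}$. Let $\mathcal G^+$ be the limit set of the complements of the $A_j^+$, as in Section 6. By Proposition 6.1, it satisfies condition (ii).

To check (7.4), fix a point $x_0$ with $|y|<1/2$. Near $x_0$, use the coordinates $\xi=(y_1e^{-\theta},y_2e^\theta,\theta)$, translated so that they vanish at $x_0$. Each $X_i$ is a positive multiple of $\partial_{\xi_i}$. For small $r>0$, set
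$$\beta=\max\{|\xi_1|,|\xi_2|,|\xi_3|,r/2\},\qquad z=-\sum_i\frac{\xi_i}\beta X_i.$$
The field $z$ is Lipschitz and belongs to $\partial_p\phi(x,-\nabla\beta)$ a.e. So Lemma 6.2 applies to the complements, with $r$ in place of $\rho$.

This gives the first condition in (7.4). The set $\Gamma$ is covered by finitely many cubes $\{\beta<3r/4\}$ with $\{\beta\le r\}\subset\{|y|<1/2,\ s>1/40\}$. Hence $\mathcal G^+$ misses $\Gamma$ during an initial time interval independent of $\rho$. For small $\rho$ the second condition in (7.4) follows.

By (7.5), each point with $d=0$ and $\ell(t)<s<1/2$ belongs to $A^+_{\lfloor t/h\rfloor}$ for all small $h$. In the same way, its reflection belongs to $A^-_{\lfloor t/h\rfloor}$. Since $\ell(t)=(T-t)/C_0$, this proves (ii). ∎

## 8. Concluding remarks

Definition 1.1 is invariant under smooth changes of variables $x=\Phi(x')$, where $\Phi$ and $\Phi^{-1}$ have bounded derivatives. With $J=|\det D\Phi|$, the data become
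$$J\,\phi(\Phi,D\Phi^{-T}p),\qquad J^{-1}m(\Phi,D\Phi^{-T}p),\qquad J\,f(t,\Phi).$$
Existence, uniqueness and comparison therefore hold whenever (A2) is satisfied in one such global chart. This covers elastically deformed crystals, whose facets are curved.

In Section 7, the coordinates $\xi$ straighten the facets near every point of the region used in the proof. The collision comes from the mismatch of these charts after one turn around the closed orbit $y=0$.

We have not determined whether turning facets can cause a collision in the plane. Nor do we address whether, for data such as (1.6), the discrete flows select a unique discontinuous level set function after the collision.

## References

[1] D. Amadori, A. Bressan and W. Shen, Conservation laws with discontinuous gradient-dependent flux: the stable case, arXiv:2411.10443.

[2] F. Almgren, J. E. Taylor and L. Wang, Curvature-driven flows: a variational approach, *SIAM J. Control Optim.* 31 (1993).

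[3] S. Angenent and M. E. Gurtin, Multiphase thermomechanics with interfacial structure 2, *Arch. Rational Mech. Anal.* 108 (1989).

[4] G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, *RAIRO Modél. Math. Anal. Numér.* 21 (1987).

[5] G. Bellettini and M. Paolini, Anisotropic motion by mean curvature in the context of Finsler geometry, *Hokkaido Math. J.* 25 (1996).

[6] A. Chambolle, D. De Gennaro and M. Morini, Minimizing movements for anisotropic and inhomogeneous mean curvature flows, arXiv:2212.05027.

[7] A. Chambolle, M. Morini, M. Novaga and M. Ponsiglione, Existence and uniqueness for anisotropic and crystalline mean curvature flows, *J. Amer. Math. Soc.* 32 (2019).

[8] A. Chambolle, M. Morini, M. Novaga and M. Ponsiglione, Generalized crystalline evolutions as limits of flows with smooth anisotropies, *Anal. PDE* 12 (2019).

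[9] A. Chambolle, M. Morini and M. Ponsiglione, Existence and uniqueness for a crystalline mean curvature flow, *Comm. Pure Appl. Math.* 70 (2017).

[10] Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, *J. Differential Geom.* 33 (1991).

[11] M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).

[12] L. C. Evans and J. Spruck, Motion of level sets by mean curvature I, *J. Differential Geom.* 33 (1991).

[13] M.-H. Giga and Y. Giga, Generalized motion by nonlocal curvature in the plane, *Arch. Rational Mech. Anal.* 159 (2001).

[14] Y. Giga, *Surface Evolution Equations. A Level Set Approach*, Birkhäuser, 2006.

[15] Y. Giga and N. Požár, Approximation of general facets by regular facets with respect to anisotropic total variation energies and its application to crystalline mean curvature flow, *Comm. Pure Appl. Math.* 71 (2018).

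[16] Y. Giga and N. Požár, Viscosity solutions for the crystalline mean curvature flow with a nonuniform driving force term, arXiv:2006.04375.

[17] Y. Giga and N. Požár, Motion by crystalline-like mean curvature: a survey, arXiv:2112.05294.

[18] T. Ilmanen, The level-set flow on a manifold, *Proc. Sympos. Pure Math.* 54 (1993).

[19] S. Luckhaus and T. Sturzenhecker, Implicit time discretization for the mean curvature flow equation, *Calc. Var. Partial Differential Equations* 3 (1995).

[20] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[21] J. E. Taylor, Constructions and conjectures in crystalline nondifferential geometry, in *Differential Geometry*, Pitman Monogr. Surveys Pure Appl. Math. 52, 1991.
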